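\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}

\begin{document}

\title{Subsonic interface modes and exact scaling laws for the critical velocity of superflow along a step potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a Bose--Einstein condensate flowing along a step of height $V$, measured in units of the chemical potential, Kanjo and Takeuchi (arXiv:2601.04006) obtained a semi-classical Landau critical velocity $v_c$ that saturates at the sound speed $c_s$ for $V\ge3/2$. At $V=1$ they fitted the size dependence $v_c\propto L^{-0.963}$. We analyze the full Bogoliubov problem and correct both statements. There is no saturation: $v_c<c_s$ for every finite step, and for every soft repulsive planar wall of any shape. The semi-classical formula is exact up to a second critical height $V_*\in[7/5,3/2)$ and fails at every larger height. Above $V_*$ an interface mode of nonzero momentum sets $v_c$, which increases strictly and obeys $1-v_c/c_s\sim9/[64(2\pi^2-3)V^3]$ as $V\to\infty$. At $V=1$ the finite-size exponent is exactly $-1$. With $L$ in healing lengths, $v_c/c_s=\Gamma/(L+2\sqrt2)+O(L^{-3})$, where $7.09<\Gamma<7.16$. The same law holds for a rectangular wall of width $L$.
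\end{abstract}

\maketitle

\section{Introduction}

Superflow becomes energetically unstable when its speed exceeds the smallest phase velocity of its excitations~\cite{Landau}. In a uniform dilute condensate this threshold is the sound speed $c_s$, but modes bound to a boundary can lower it. They do so on a linear potential ramp~\cite{AKPS,Anglin}. A hard wall also binds a mode, the antisymmetric mode of a black soliton~\cite{KT88,Anglin,PF}. Its dispersion has no cubic term at long wavelengths~\cite{Anglin,PF}, and Anglin found numerically that it stays above the sound line~\cite{Anglin}. These two limits do not tell us whether a wall of finite height or steepness can sustain flow up to $c_s$.

The role of the height was measured by Kwon \textit{et al.}, who found that the critical velocity of a Gaussian obstacle dips when the height is near the chemical potential~\cite{Kwon}; see also Ref.~\cite{Kwak}. Kanjo and Takeuchi explained the dip with a model of flow along a planar step~\cite{KT}. With the height $V$ in units of the chemical potential and velocities in units of $c_s$, their semi-classical result is
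\begin{equation}
v_{\rm sc}=\begin{cases}\sqrt{1-V}&(0\le V\le1),\\ \sqrt{2(V-1)}&(1\le V\le3/2),\\ 1&(V\ge3/2).\end{cases}
\label{sc}
\end{equation}
It neglects the binding energy of interface modes. They noted that their numerical values lie slightly below $c_s$ near $V=3/2$, and that interface modes are the critical ones for $3/2<V<2$. In a box of size $L$ at $V=1$ they fitted $v_c=5.779\,L^{-0.963}$.

Here we treat the same problem without the semi-classical approximation. We prove that Eq.~\eqref{sc} is exact if and only if $V\le V_*$, for a second critical height $7/5\le V_*<3/2$ [Eq.~\eqref{main}]. Its plateau is replaced by a strictly increasing branch with a $V^{-3}$ tail [Eq.~\eqref{tail}]. The plateau is absent for a general reason: the hard wall is marginal, and any softening makes its bound mode subsonic [Eq.~\eqref{soft}]. We also derive the finite-size law, whose exponent is $-1$ [Eq.~\eqref{fss}]. It covers the rectangular wall at the critical height, a geometry proposed as an extension in Ref.~\cite{KT}. Our main tool is a change of variable that makes the excitation energy monotone in the density.

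Section~\ref{s2} describes the stationary flow, and Sec.~\ref{s3} sets up bounds on the excitation energy. We apply them to interface modes in Sec.~\ref{s4} and obtain the critical velocity in Sec.~\ref{s5}. Section~\ref{s6} discusses the results. Three calculations are placed in the appendices.

\section{Stationary superflow along a wall}\label{s2}

\subsection{Model}

We use the Gross--Pitaevskii model with $\hbar=m=gn_b=1$, where $n_b$ is the bulk density, and measure densities in units of $n_b$. Then $c_s$ and the healing length $\hbar/mc_s$ equal one. The potential $U(x)$ is invariant along the flow. At fixed $n_b$, the profile $\phi>0$ does not depend on the flow speed and solves
\begin{equation}
\phi''=2(U-1+n)\phi,\qquad n=\phi^2 .
\label{gp}
\end{equation}

By a \emph{soft wall} we mean a piecewise continuous, locally bounded $U\ge0$, $U\not\equiv0$, whose ground state satisfies
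\[
0<\phi<1,\qquad\phi(-\infty)=1,\qquad\int_0^\infty n\,dx<\infty .
\]
It need not be monotone. The \emph{hard wall} is a Dirichlet boundary with $U=0$ on the fluid side. Its profile is $\tanh s$, where $s$ is the distance from the wall.

The step $U=V\Theta(x)$ has known elementary profiles (see Ref.~\cite{KT} and references therein). For $x<0$ we have $\phi'=-(1-n)$. For $x>0$ and $V\le1$ we have $\phi'=-(n-1+V)$, and $n\ge1-V$ everywhere. For $V>1$ the step is a soft wall. We then put $\kappa=\sqrt{2(V-1)}$, and for $x>0$
\begin{equation}
r\equiv-\phi'/\phi=\sqrt{n+\kappa^2},\qquad r'=-n .
\label{r}
\end{equation}
Continuity of $\phi'$ gives $n(0)=1/(2V)$.

\subsection{Density in the mass coordinate}

We label points by the Lagrangian coordinate of one-dimensional gas dynamics,
\begin{equation}
y=\int_x^\infty n\,dx'\in(0,\infty).
\end{equation}
The hard wall has $y=Y(\phi)\equiv\operatorname{artanh}\phi-\phi$. We denote its density by $n_\infty(y)$. Every soft wall satisfies
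\begin{equation}
n(y)<n_\infty(y)\quad\text{for all }y>0 .
\label{order}
\end{equation}

To see this, we first derive a gradient bound of Modica's type~\cite{Modica}. By Eq.~\eqref{gp}, $P=\phi'+1-n$ obeys $P'+2\phi P=2U\phi$. Hence $P\exp(2\int_0^x\phi)$ is nondecreasing. It tends to zero along a sequence $x\to-\infty$ on which $\phi'\to0$. Therefore $P\ge0$ everywhere, and $P>0$ for large $x$. Next,
\[
\frac{d}{dx}\,[y-Y(\phi)]=-\frac{nP}{1-n},
\]
and $y-Y(\phi)\to0$ along a sequence $x\to+\infty$. Thus $y>Y(\phi)$ everywhere, which is Eq.~\eqref{order}.

For a step with $V>1$, the two first integrals combine into
\begin{equation}
\frac{dn}{dy}=2\min\Big\{\sqrt{n+\kappa^2},\ \frac{1-n}{\sqrt n}\Big\},\quad n|_{y=0}=0 .
\label{ny}
\end{equation}
Integrating $dy/dn$ shows that $n(y)$ increases strictly with $\kappa$ at each $y>0$. The rescaled density $\tilde n(y)=\kappa^{-2}n(\kappa y)$ obeys
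\begin{equation}
\frac{d\tilde n}{dy}=2\min\Big\{\sqrt{\tilde n+1},\ \frac{\kappa^{-2}-\tilde n}{\sqrt{\tilde n}}\Big\},
\label{nty}
\end{equation}
so it is nonincreasing in $\kappa$.

\section{Bounds on the lowest excitation energy}\label{s3}

\subsection{Variational form of the Landau criterion}

Let $a$ and $b$ be the density and phase components of a Bogoliubov mode with momentum $p>0$ along the wall. In the notation of Ref.~\cite{KT}, $a=u-v$ and $b=u+v$. In the rest frame of the fluid,
\begin{gather}
H_+a=2\epsilon b,\qquad H_-b=2\epsilon a,\label{bdg}\\
H_\pm=A_\pm+p^2,\quad A_\pm=-\partial_x^2+2(U-1)+(4\pm2)n .\nonumber
\end{gather}
Since $A_-\phi=0$ and $\phi>0$, we have $A_-\ge0$ and $A_+\ge4n$.

Let $Q_\pm$ be the quadratic forms of $H_\pm$. The numbers $1/(2\epsilon)$ are the singular values of $H_+^{-1/2}H_-^{-1/2}$. The bottom $\epsilon_1(p)$ of the positive spectrum is therefore
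\begin{equation}
2\epsilon_1=\big\|H_+^{-1/2}H_-^{-1/2}\big\|^{-1}
=\inf_{a,b}\frac{\sqrt{Q_+[a]\,Q_-[b]}}{|\langle a,b\rangle|},
\label{var}
\end{equation}
with $a,b$ real. This is Thouless's variational principle~\cite{Thouless}. It shows that $\epsilon_1$ is continuous and that $\epsilon_1\ge p^2/2$. Throughout, the critical velocity means the Landau value
\begin{equation}
v_c=\inf_{p>0}\epsilon_1(p)/p .
\end{equation}

For the step, broad wave packets far from the interface show that $\epsilon_1$ cannot exceed either continuum threshold,
\begin{align}
\epsilon_{\rm out}&=p\sqrt{1+p^2/4},\nonumber\\
\epsilon_{\rm in}&=\begin{cases}p\sqrt{1-V+p^2/4}&(V\le1),\\(p^2+\kappa^2)/2&(V>1).\end{cases}
\label{thr}
\end{align}
Hence $v_c\le v_{\rm sc}$. The hard wall has only the threshold $\epsilon_{\rm out}$.

If $\epsilon_1$ lies below the thresholds, the infimum in Eq.~\eqref{var} is attained. Indeed, the matrix Schr\"odinger operator with form $Q_+[a]+Q_-[b]-4\epsilon_1\langle a,b\rangle$ then has spectrum starting at zero and strictly positive essential spectrum. We call its localized ground state the \emph{interface mode}.

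\subsection{Two comparison principles}

For lower bounds we use Barta's method of positive supersolutions~\cite{Barta}. Let $\chi>0$ be continuous and piecewise smooth, and let $\chi'/\chi$ jump only downward. Integration by parts gives
\[
Q_\pm[\psi]\ge\int\chi^2\Big[\Big(\frac{\psi}{\chi}\Big)'\Big]^2dx+\int\frac{H_\pm\chi}{\chi}\,\psi^2dx
\]
for compactly supported $\psi$. When $H_\pm\chi\ge0$, this extends to the form domain by Fatou's lemma. If $a$ and $b$ are two such functions $\chi$, the Cauchy--Schwarz inequality and Eq.~\eqref{var} give
\begin{equation}
4\epsilon_1^2\ge\inf_xW_+W_-,\quad W_+=\frac{H_+a}{a},\quad W_-=\frac{H_-b}{b},
\label{barta}
\end{equation}
provided $W_\pm\ge0$.

The second principle compares different walls. Write $a=\phi f$ and $b=\phi\vartheta$, as in the hydrodynamic form of Bogoliubov theory~\cite{FR}, and pass to the mass coordinate:
\begin{align}
Q_+&=\int_0^\infty\big[n^2f_y^2+(p^2+4n)f^2\big]dy,\nonumber\\
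Q_-&=\int_0^\infty\big[n^2\vartheta_y^2+p^2\vartheta^2\big]dy,\label{mass}\\
\langle a,b\rangle&=\int_0^\infty f\vartheta\,dy .\nonumber
\end{align}
For a soft wall, a cutoff at large $|x|$ shows that every pair with finite $Q_\pm$ is admissible. The potential has disappeared, the overlap does not contain $n$, and both forms increase with $n$. Thus \emph{lowering $n(y)$ cannot raise $\epsilon_1(p)$ at any momentum}.

\section{Interface modes}\label{s4}

\subsection{The hard wall as a reference}

We need an analytic form of Anglin's numerical observation~\cite{Anglin}. We do not use the closed-form dispersion relation proposed in Ref.~\cite{PF}.

Put $T=\tanh s$ and $S=\operatorname{sech}s$, so that $A_-=-\partial_s^2-2S^2$ and $A_+=A_-+4T^2$. For $0<\lambda<1$ let $p^2=\lambda(\lambda+2)$ and
\begin{align}
b&=T\cosh\lambda s-\sinh\lambda s=S\sinh[(1-\lambda)s],\nonumber\\
a&=b+\frac{1-\lambda}{\lambda}\,S^2\sinh\lambda s .
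\label{pair}
\end{align}
Both functions are positive, vanish at the wall, and decay at infinity. Using $A_-T=0$ and $A_+S^2=0$, we find
\begin{align*}
H_-b&=2\lambda b+2(1-\lambda)S^2\sinh\lambda s,\\
H_+(S^2\sinh\lambda s)&=2\lambda S^2(2T\cosh\lambda s+\sinh\lambda s).
\end{align*}
It follows that
\begin{gather}
H_-b=2\lambda a,\qquad H_+a=2(\lambda+2)b+\mathcal R,\label{res}\\
\mathcal R=4S^2\big[(2-\lambda)\sinh\lambda s-\lambda T\cosh\lambda s\big].\nonumber
\end{gather}

Concavity gives $\tanh\lambda s\ge\lambda T$, so $\mathcal R>0$. Hence $W_+W_->4p^2$ pointwise, and $\epsilon_1\ge p$ for $p<\sqrt3$. Equality is impossible. If it held, the infimum in Eq.~\eqref{var} would be attained, because $p<\epsilon_{\rm out}$, whereas $\mathcal R>0$ makes the bound strict for every pair.

For $p>1$ we use instead $a=TS$ and $b=T$. Since $A_+(TS)=3TS$, they give $4\epsilon_1^2\ge p^2(p^2+3)>4p^2$. Therefore
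\begin{equation}
\epsilon_1(p)>p\ \text{ for all }p>0,\qquad v_c=1\quad\text{(hard wall)}.
\label{hard}
\end{equation}

\subsection{Every soft wall has subsonic excitations}

Regard $f=a/T$ and $\vartheta=b/T$ from Eq.~\eqref{pair} as functions of $y$, and use them as trial functions for a soft wall. The overlap $I=\langle a,b\rangle$ is unchanged. Equations~\eqref{order}, \eqref{mass}, and \eqref{res} give
\begin{align*}
Q_-&\le2\lambda I,\\
Q_+&\le2(\lambda+2)I+\int_0^\infty a\mathcal R\,ds-4\int_0^\infty(n_\infty-n)f^2dy .
\end{align*}
As $\lambda\to0$, the integral of $a\mathcal R$ is $O(\lambda)$. Meanwhile $f\to1+sS^2/T\ge1$ pointwise, so the last integral stays above a positive constant by Fatou's lemma. Thus $Q_+Q_-<4p^2I^2$ for small $\lambda$, and
\begin{equation}
\epsilon_1(p)<p\ \text{ for small }p,\qquad v_c<1\quad\text{(any soft wall)}.
\label{soft}
\end{equation}

\subsection{Dispersion at a high step}

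For a high step the effect can be computed. Let $h=1/\kappa$, and let $\lambda$ now be the decay rate of the mode into the bulk. The bulk equations are satisfied if
\begin{equation}
p^2=q+\lambda^2,\qquad4\epsilon^2=q(q+4)
\label{param}
\end{equation}
for some $q$. Appendix~\ref{appB} constructs the lowest mode for $0<q<q_0$ and $0<h<h_0$, with fixed $q_0$ and $h_0$. It shows that
\begin{equation}
\Lambda\equiv\lambda/q=\tfrac12+\delta-q\,[B+O(q+h)],
\label{Lam}
\end{equation}
where
\begin{equation}
\delta=\kappa+\frac1\kappa-\sqrt{\kappa^2+2}>0,\qquad B=\frac{2\pi^2-3}{36}.
\label{dB}
\end{equation}
By Eq.~\eqref{param},
\begin{equation}
1-\frac{\epsilon_1^2}{p^2}=\frac{q(\Lambda^2-1/4)}{1+q\Lambda^2}.
\label{disp}
\end{equation}
The term $\Lambda^2$ comes from binding, and the term $1/4$ from the upward curvature of the bulk spectrum. At a hard wall they cancel as $q\to0$. At a finite step the binding is larger.

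\section{Critical velocity}\label{s5}

\subsection{Exact branches and the second critical height}

For $V\le1$, take $a=b=\phi$ in Eq.~\eqref{barta}. Then $W_-=p^2$ and $W_+\ge p^2+4(1-V)$. Hence $\epsilon_1=\epsilon_{\rm in}$ at every $p$, and $v_c=\sqrt{1-V}$.

For $V>1$, Eqs.~\eqref{ny} and \eqref{mass} show that $v_c$ is nondecreasing in $\kappa$. Rescaling $y$ and $p$ by $\kappa$ in Eq.~\eqref{mass} shows that $v_c/\kappa$ is the critical velocity of the profile $\tilde n$. By Eq.~\eqref{nty}, $v_c/\kappa$ is nonincreasing.

Together these monotonicities make $v_c$ continuous. Since $v_c\le\kappa$, they also show that equality at one value of $\kappa$ implies equality at all smaller values. Appendix~\ref{appA} proves equality at $\kappa^2=4/5$. The set where $v_c=\kappa$ is therefore an interval $(0,\kappa_*]$, and $\kappa_*<1$ by Eq.~\eqref{soft}. With $V_*=1+\kappa_*^2/2$, we obtain
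\begin{equation}
\begin{aligned}
v_c&=\sqrt{1-V}&&(0\le V\le1),\\
v_c&=\sqrt{2(V-1)}&&(1\le V\le V_*),\\
v_c&<\min\{\sqrt{2(V-1)},1\}&&(V_*<V<\infty),
\end{aligned}
\label{main}
\end{equation}
where $7/5\le V_*<3/2$.

Above $V_*$ the critical momentum is nonzero. To prove this, fix $y_1>0$ and let $p\le1$. By Eq.~\eqref{ny}, $n$ is increasing and $n\ge c\min(y,1)$ for some $c>0$. We use Hardy's inequality and a trace bound,
\begin{gather*}
\int_0^{y_1}[\vartheta-\vartheta(y_1)]^2dy\le4\int_0^{y_1}y^2\vartheta_y^2\,dy,\\
\vartheta(y_1)^2\le2\int_{y_1}^\infty|\vartheta\vartheta_y|\,dy\le\frac{Q_-}{p\,n(y_1)} .
\end{gather*}
They give $\int_0^{y_1}\vartheta^2\le CQ_-/p$, with $C$ independent of $p$. In the same way $\int_0^{y_1}f^2\le CQ_+$. Splitting the overlap at $y_1$,
\[
2p|\langle a,b\rangle|\le\big[n(y_1)^{-1/2}+2C\sqrt p\,\big]\sqrt{Q_+Q_-}.
\]
Letting $p\to0$ and then $y_1\to\infty$ yields $\liminf_{p\to0}\epsilon_1/p\ge1$.

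Since $v_c<1$ and $\epsilon_1/p\ge p/2$, the value $v_c$ is attained at some $0<p_c<\infty$. For $V>V_*$, the energy $v_cp_c$ lies below both thresholds, so the critical excitation is an interface mode. Using this mode as a trial pair in Eq.~\eqref{mass} for any smaller $\kappa$ lowers $Q_+$ strictly. Hence $v_c$ is \emph{strictly increasing on the whole range} $V\ge1$.

\subsection{Approach to the speed of sound}

We first show that only long wavelengths matter as $V\to\infty$. The density converges uniformly to that of the hard wall. The explicit Green function of $-\partial_x^2+2V\Theta(x)$ shows that its resolvent converges in norm to the Dirichlet resolvent on $x<0$, extended by zero. The resolvents of $A_\pm\ge0$ therefore converge in norm too.

By Eq.~\eqref{var}, $\epsilon_1$ then converges to its hard-wall value uniformly on $p_0\le p\le2$, for any $p_0>0$. Equation~\eqref{hard} and the bound $\epsilon_1\ge p^2/2$ give $\epsilon_1\ge p$ for all $p\ge p_0$ once $V$ is large.

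It remains to maximize Eq.~\eqref{disp} over small $q$. By Eq.~\eqref{Lam}, it is positive only for $q=O(\delta)$, where it equals
\[
q\,\{\delta-qB[1+O(h)]\}\,[1+O(h)].
\]
The maximum is $1-v_c^2=(\delta^2/4B)[1+O(h)]$, reached at $q\sim\delta/2B$. Since $\delta=\frac12(2V)^{-3/2}[1+O(1/V)]$,
\begin{equation}
1-v_c=\frac{9}{64(2\pi^2-3)}\,\frac{1+O(V^{-1/2})}{V^{3}},
\label{tail}
\end{equation}
and $p_c\sim3(2\pi^2-3)^{-1/2}(2V)^{-3/4}$.

\subsection{Finite-size scaling at the critical height}

Set $V=1$ on $-R<x<w$ with Neumann conditions, where $w\le R\le\infty$, and write $L=2w$. The box of Ref.~\cite{KT} has $R=w$. The case $R=\infty$ is the even sector of a rectangular wall of width $L$ in an infinite condensate. This sector determines $v_c$: replacing $a$ and $b$ by their root mean squares over the reflection neither raises $Q_\pm$ nor lowers $|\langle a,b\rangle|$. Below, $w$ is large and $C$ denotes constants independent of $w$ and $R$.

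\textit{Profile.} The ground state is concave for $x<0$ and convex for $x>0$, so it is decreasing. Let $n_0$ and $n_w$ be the densities at $x=0$ and $x=w$. Inside the step, $\phi'^2=n^2-n_w^2$. Thus $n=\wp(x+s_0)$, where $\wp$ is the Weierstrass function with half-periods $\omega$ and $i\omega$, and
\[
s_0=\int_{\sqrt{n_0}}^\infty\frac{d\phi}{\sqrt{\phi^4-n_w^2}},\qquad\omega=w+s_0 .
\]
Scaling gives $n\le C/(x+s_0)^2$ inside, and in particular $n_w=O(w^{-2})$.

Outside, with $\eta=1-n(-R)$,
\[
\phi'^2=(1-n)^2-\eta^2\ge2\eta\,[n(-R)-n].
\]
Integration gives $\eta\le\pi^2/8R^2$. Matching at $x=0$ gives $2n_0=1+n_w^2-\eta^2$. Therefore
\begin{equation}
n_0=\tfrac12+O(w^{-4}),\qquad2\omega=L+2\sqrt2+O(w^{-4}).
\label{om}
\end{equation}

\textit{Reference problem.} Continue the inner profile to its pole. That is, take $\phi^2=n=\wp(x+s_0)$ and
\begin{equation}
A_\pm=-\partial_x^2+(4\pm2)\,\wp(x+s_0),\quad-s_0<x<w,
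\label{lame}
\end{equation}
with functions vanishing at the pole and a Neumann condition at $w$. The only length in this Lam\'e problem is $\omega$. Its critical velocity is thus exactly $\Gamma/2\omega$, which defines the number $\Gamma$.

The physical and reference problems coincide on $0<x<w$. Let $v_D$ be the critical velocity obtained when $a$ and $b$ are required to vanish for $x\le0$. We claim that the critical velocity $v$ of either problem satisfies
\begin{equation}
v_D^{-2}\le v^{-2}\le v_D^{-2}+C .
\label{sand}
\end{equation}

\textit{Proof of Eq.~\eqref{sand}.} The first inequality is variational. A trial function supported in $[w/2,w]$ gives $v_D\le C/w$. Since $\epsilon_1/p\ge p/2$, only $p\le C/w$ matters. For such $p$, both problems satisfy
\begin{equation}
\begin{aligned}
4\|\phi a\|^2&\le Q_+[a],&a(0)^2&\le CQ_+[a],\\
p^2\|b\|^2&\le Q_-[b],&p^2w\,b(0)^2&\le CQ_-[b].
\end{aligned}
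\label{est}
\end{equation}
The left column follows from $A_-\ge0$. In the reference problem, the right column follows from $\psi(0)^2\le s_0\int\psi'^2$. In the physical problem we use $n\ge n_0$ for $x<0$ and
\[
\psi(0)^2\le\frac2d\int_{-d}^0\psi^2dx+2d\int_{-d}^0\psi'^2dx,
\]
with $(\psi,d)=(a/\phi,1)$ and $(b/\phi,w)$.

Now write $a=a_1+a_2$ and $b=b_1+b_2$. Here $a_1$ and $b_1$ vanish for $x\le0$, while $H_+a_2=H_-b_2=0$ on $(0,w)$ with a Neumann condition at $w$. These decompositions are orthogonal for $Q_\pm$. Because $H_\pm\phi\ge0$, the maximum principle gives, on $(0,w)$,
\[
|a_2|\le|a(0)|\,\phi/\sqrt{n_0},\qquad|b_2|\le|b(0)|\,\phi/\sqrt{n_0}.
\]
Together with $\int_0^wn\,dx\le C$ and Eq.~\eqref{est}, this yields
\begin{align*}
2p|\langle a_1,b_1\rangle|&\le v_D^{-1}\sqrt{Q_+[a_1]Q_-[b_1]},\\
2p|\langle a_2,b_1\rangle|&\le C|a(0)|\,p\|b_1\|\le C\sqrt{Q_+[a_2]Q_-[b_1]},\\
2p|\langle a,b_2\rangle|&\le2\|\phi a\|\,p\|b_2/\phi\|\le C\sqrt{Q_+[a]Q_-[b_2]} .
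\end{align*}
The last line uses $n_0\|b_2/\phi\|^2\le\|b_2\|^2+w\,b(0)^2$. Adding the three lines and applying Cauchy--Schwarz twice gives
\[
4p^2\langle a,b\rangle^2\le(v_D^{-2}+2C^2)\,Q_+[a]\,Q_-[b],
\]
which proves the claim.

\textit{Result.} Applying Eq.~\eqref{sand} to both problems gives $v_c^{-2}=(2\omega/\Gamma)^2+O(1)$. With Eq.~\eqref{om} and the bounds of Appendix~\ref{appC},
\begin{equation}
v_c=\frac{\Gamma}{L+2\sqrt2}+O(L^{-3}),\qquad7.09<\Gamma<7.16 .
\label{fss}
\end{equation}

The shift $2\sqrt2$ accounts for the noninteger fit in Ref.~\cite{KT}. The logarithmic slope of the leading term is $-L/(L+2\sqrt2)$, which equals $-0.963$ at $L\approx74$. At $L=128$, the size mainly used there, the leading term lies between $0.0541$ and $0.0548$, and their fit gives $0.0540$.

\section{Summary and discussion}\label{s6}

We have shown that the semi-classical critical velocity along a step is exact up to a second critical height $V_*$ and too large at every height above it. Beyond $V_*$, the flow first becomes unstable to an interface mode of nonzero momentum. At the first critical height, $v_c$ falls as the inverse of the size, with an amplitude that is the same for a box and for a rectangular wall.

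For high steps the plateau of Eq.~\eqref{sc} remains a good numerical approximation, since the deficit in Eq.~\eqref{tail} is about $0.0084\,V^{-3}$. The critical mode also extends about $10.5\,V^{3/2}$ healing lengths into the bulk. Both facts make the effect hard to resolve in a finite box. It is nevertheless generic, because Eq.~\eqref{soft} holds for all soft planar walls, including the power-law walls used to model optical boxes.

We have bracketed $V_*$ and $\Gamma$ but have not found them in closed form, and the branch above $V_*$ is explicit only asymptotically. Our results concern the linear energetic threshold in planar geometry. They do not address nonlinear vortex nucleation or the size exponent of a two-dimensional Gaussian obstacle~\cite{Kwon,Kwak}, around which the flow is nonuniform.

\appendix

\section{Construction of the interface mode}\label{appB}

With Eq.~\eqref{param} and a rescaling of $a$, Eq.~\eqref{bdg} becomes
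\begin{equation}
H_+a=(4+q)b,\qquad H_-b=qa .
\label{qb}
\end{equation}

\textit{Inside the step.} In the variable $X=\kappa x$, the vector $\psi=(a,b)$ obeys $\psi_{XX}=(1+E)\psi$, with
\[
E=h^2\begin{pmatrix}p^2+6n&-4-q\\-q&p^2+2n\end{pmatrix}.
\]
Here $h^2n=\operatorname{csch}^2(X+X_1)$ and $e^{-X_1}=h^2/(1+h^2+\sqrt{1+2h^2})$. Thus $E$ is $O(h^2)$ and analytic in $(q,\lambda,h)$, uniformly in $X\ge0$.

A Neumann series gives a unique decaying solution for each $\psi(0)$. It has $\psi_X(0)=-M\psi(0)$, where the matrix $M=1+O(h^2)$ is analytic. For $q\ge0$ the off-diagonal entries of $E$ are nonpositive. Iterating in those entries shows that positive boundary values give a positive solution.

\textit{Outside the step.} Put $z=-x$ and $\psi=e^{-\lambda z}(\alpha,\beta)$. The profile is $\tanh(z+x_0)$ with $\tanh x_0=h/\sqrt{1+2h^2}$. We must solve
\begin{align}
A_+\alpha+2\lambda\alpha'+q(\alpha-\beta)&=4\beta,\nonumber\\
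A_-\beta+2\lambda\beta'&=q(\alpha-\beta),\label{ab}\\
M\psi(0)&=h\psi_z(0).\nonumber
\end{align}
Let $\mathcal X_j$ be the Banach space of $C^j$ functions on $z\ge0$ that are $O(e^{-z})$ together with their first $j$ derivatives. We seek $\alpha-1,\beta-1\in\mathcal X_2$ and $\lambda\in\mathbb R$. At $q=h=0$ a solution is
\[
\alpha_0=T+zS^2,\qquad\beta_0=T,\qquad\lambda=0,
\]
where $T$ and $S$ now have argument $z$.

The linearization at this solution is invertible. For $F\in\mathcal X_0$, the equation $A_-\dot\beta+2\dot\lambda S^2=F$ has exactly one solution in $\mathcal X_2$, obtained by integrating from infinity with the homogeneous solutions $T$ and $zT-1$. Multiplying by $T$ and integrating gives $\dot\beta(0)=\dot\lambda-\int TF$, so the boundary datum fixes $\dot\lambda$. The remaining Dirichlet problem for $A_+\dot\alpha$ is uniquely solvable in $\mathcal X_2$. This is because the decaying homogeneous solution $S^2$ is nonzero at $z=0$, and the Green function is $O(e^{-2|z-z'|})$.

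The implicit function theorem now gives a locally unique solution, analytic in $(q,h)$. At $q=0$ and $h>0$ it is $a=2\partial_\mu\phi$, $b=\phi$, $\lambda=0$. Here $\partial_\mu$ is the derivative with respect to the chemical potential at fixed $V$, taken at $\mu=1$, so that $A_+\partial_\mu\phi=2\phi$. Hence $\Lambda=\lambda/q$ is analytic as well.

\textit{Expansion at $h=0$.} Multiplying the second line of Eq.~\eqref{ab} by $T$ and integrating over $z>0$ gives
\begin{equation}
2\lambda\int T\beta'=q\int T(\alpha-\beta).
\label{solv}
\end{equation}
At first order, $\Lambda(0,0)=\int zTS^2=1/2$. The first-order corrections vanish at $z=0$ and solve
\[
A_-\beta_1=(z-1)S^2,\qquad A_+\alpha_1=4\beta_1-\alpha_0'-zS^2 .
\]
The first equation gives $\beta_1=-z(1-T)/2$. Since $A_+\alpha_0=4T$, we have $4\int T\alpha_1=\int\alpha_0A_+\alpha_1$. The second order of Eq.~\eqref{solv} then reads
\begin{align*}
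\partial_q\Lambda(0,0)&=\int T(\alpha_1-\beta_1-\beta_1')\\
&=\int(1+z)S^2\beta_1-\frac18-\frac14\int zS^2\alpha_0\\
&=\Big(\frac14-\frac{\pi^2}{24}\Big)-\frac18-\Big(\frac18+\frac{\pi^2-6}{72}\Big)=-B .
\end{align*}
We used $\int zS^2=\int z^2TS^2=\ln2$, $\int z^2S^2=\pi^2/12$, and $\int z^2S^4=(\pi^2-6)/18$.

\textit{Value at $q=0$.} For small $q>0$ we have $\lambda>0$, so the solution decays on both sides. Pairing $H_-b=qa$ with $\phi$ on the whole line gives $\lambda^2\int\phi b=q\int\phi(a-b)$. As $q\to0$ we have $\lambda\int\phi b\to1$. Therefore
\[
\Lambda(0,h)=\int(\partial_\mu n-n)\,dx=N'(1)-N(1),
\]
where $N(\mu)=\int[n-\mu\Theta(-x)]\,dx$.

At general $\mu$, we have $\phi'=n-\mu$ outside and $r'=-n$ inside. The interface values are $\phi(0)=\mu/\sqrt{2V}$ and $r(0)=(2V-\mu)/\sqrt{2V}$. Integration gives
\[
N(\mu)=\sqrt{2V}-\sqrt\mu-\sqrt{2(V-\mu)}.
\]
Thus $\Lambda(0,h)=1/2+\delta$, and Taylor's theorem gives Eq.~\eqref{Lam}.

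\textit{The mode is the lowest one.} For small $q,h>0$, the pair $(\alpha,\beta)$ is $C^1$-close to $(\alpha_0,T)$. The latter is positive for $z>0$, tends to $(1,1)$, and has slope $(2,1)$ at $z=0$. The boundary condition gives $\psi(0)=h[(2,1)+o(1)]$. Hence $a$ and $b$ are positive for $z\ge0$, and then also inside the step. Equations~\eqref{barta} and \eqref{qb} give $\epsilon_1\ge\epsilon$. Since $\epsilon$ is an eigenvalue, $\epsilon_1=\epsilon$.

\section{Stability at $V=7/5$}\label{appA}

Let $\kappa^2=4/5$. At the interface, $\phi_0^2=5/14$ and $r_0=9\phi_0/5$. For each $p>0$ define
\[
\lambda=\frac{p^2}{\sqrt{p^2+4\kappa^2}},\qquad\nu=\frac{|\kappa^2-p^2|}{\sqrt{\kappa^2+p^2}} .
\]
We use the elementary P\"oschl--Teller solutions, normalized to be continuous at $x=0$:
\begin{align*}
a&\propto\begin{cases}e^{\kappa x}(3\phi^2+3\kappa\phi+\kappa^2-1)&(x<0),\\3\phi^2+2\kappa^2&(x>0),\end{cases}\\
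b&\propto\begin{cases}e^{\lambda x}(\phi+\lambda)&(x<0),\\e^{-\nu x}(r+\nu)&(x>0).\end{cases}
\end{align*}
They are positive, and substitution gives
\[
(W_+,W_-)=\begin{cases}(p^2+4-\kappa^2,\ p^2-\lambda^2)&(x<0),\\(p^2+\kappa^2,\ p^2+\kappa^2-\nu^2)&(x>0).\end{cases}
\]
Because $4-\kappa^2=4\kappa^2$, the product is $4\kappa^2p^2$ on both sides. Equation~\eqref{barta} gives $v_c\ge\kappa$ once we check that both logarithmic derivatives jump downward.

For $a$, the left and right values are
\begin{gather*}
\kappa-\frac{(1-\phi_0^2)(6\phi_0+3\kappa)}{3\phi_0^2+3\kappa\phi_0+\kappa^2-1}=-0.733\ldots,\\
-\frac{6r_0\phi_0^2}{3\phi_0^2+2\kappa^2}=-0.862\ldots,
\end{gather*}
as required.

For $b$, we use $1-\phi_0^2=r_0\phi_0$ and $\phi_0^2=r_0^2-\kappa^2$. The left value minus the right value is
\[
J=\lambda+\frac{r_0\lambda}{\phi_0+\lambda}+\frac{\nu^2-\kappa^2}{r_0+\nu}.
\]
This increases with $\lambda$ and with $\nu$, and both increase with $p$ for $p\ge\kappa$. It is therefore enough to treat $t=p^2/\kappa^2\in(0,1]$. There
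\begin{align*}
\frac{J}{\kappa t}={}&\frac1{\sqrt{4+t}}+\frac1{\frac59\sqrt{4+t}+(\kappa/r_0)t}\\
&-\frac{3-t}{(r_0/\kappa)(1+t)+(1-t)\sqrt{1+t}} .
\end{align*}
We have $r_0/\kappa=9/\sqrt{56}>6/5$, $\sqrt{4+t}\le2+t/4$, and $\sqrt{1+t}\ge1+2t/5$. Hence
\begin{align*}
\frac{J}{\kappa t}&\ge\frac{1/2}{1+t/8}+\frac{9/10}{1+7t/8}-\frac{5(3-t)}{11+3t-2t^2}\\
&\ge\frac{7/5}{1+17t/28}-\frac{5(3-t)}{11+3t-2t^2},
\end{align*}
where the second step is Jensen's inequality. The last expression is positive, because
\[
7(11+3t-2t^2)-25(3-t)\Big(1+\frac{17t}{28}\Big)=2+\frac{13t+33t^2}{28}.
\]
Thus $v_c=\kappa$ at $V=7/5$.

\section{Bounds on the amplitude $\Gamma$}\label{appC}

Scale Eq.~\eqref{lame} to $\omega=\pi/2$, so that its critical velocity is $\Gamma/\pi$. The Fourier series of $\wp$~\cite{DLMF} is then
\[
\wp(\theta)=\csc^2\theta-\frac13+16\sum_{j\ge1}\frac{j\sin^2j\theta}{e^{2\pi j}-1}.
\]
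The $j=1$ term is $\rho\sin^2\theta$ with $\rho=16/(e^{2\pi}-1)\approx0.029935$. The remaining terms sum to a value between $0$ and $1.2\times10^{-4}$.

The operator $-\partial_\theta^2+l(l-1)\csc^2\theta$, with a Neumann condition at $\pi/2$, has eigenvalues $l^2,(l+2)^2,\dots$ and ground state $\sin^l\theta$. We take $l=3$ for $A_+$ and $l=2$ for $A_-$. With the series truncated at $j=1$, the expectation values in these states are
\[
m_+=7+\tfrac{21}4\rho\approx7.15716,\quad m_-=\tfrac{10}3+\tfrac53\rho\approx3.38322 .
\]
The full expectation values exceed $m_\pm$ by less than $10^{-3}$.

Temple's inequality~\cite{RS} bounds the lowest eigenvalue from below by $m-\sigma^2/(E_2-m)$. Here $m$ and $\sigma^2$ are the mean and variance of the operator in a trial state, and $E_2>m$ is a lower bound on the second eigenvalue. For both truncated operators, $\sigma^2\le(3\rho)^2$ and $E_2-m>11$. The omitted terms are nonnegative, so $A_\pm\ge m_\pm-10^{-3}$.

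For positive numbers $\mu_\pm$,
\[
\min_{p>0}\frac{\sqrt{(p^2+\mu_+)(p^2+\mu_-)}}{2p}=\frac{\sqrt{\mu_+}+\sqrt{\mu_-}}2 .
\]
When $|\mu_\pm-m_\pm|\le10^{-3}$, the sum of the roots lies between $4.5141$ and $4.5152$. Equation~\eqref{var} and $|\langle a,b\rangle|\le\|a\|\|b\|$ give
\[
\Gamma\ge\tfrac\pi2\times4.5141>7.09 .
\]
For the upper bound take $a=\sin^3\theta$ and $b=\sin^2\theta$. Then $\|a\|\|b\|/\langle a,b\rangle=(15\pi/8)\sqrt{15/512}<1.0083$, and
\[
\Gamma\le\tfrac\pi2\times4.5152\times1.0083<7.16 .
\]

\begin{thebibliography}{99}
\bibitem{Landau} L. D. Landau, J. Phys. (USSR) \textbf{5}, 71 (1941).
\bibitem{AKPS} U. Al Khawaja, C. J. Pethick, and H. Smith, Phys. Rev. A \textbf{60}, 1507 (1999).
\bibitem{Anglin} J. R. Anglin, Phys. Rev. Lett. \textbf{87}, 240401 (2001); arXiv:cond-mat/0106619.
\bibitem{KT88} E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP \textbf{67}, 1583 (1988).
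\bibitem{PF} P. V. Pikhitsa and U. R. Fischer, \textit{Exact surface-wave spectrum of a dilute quantum liquid}, arXiv:1812.08002.
\bibitem{Kwon} W. J. Kwon, G. Moon, S. W. Seo, and Y. Shin, Phys. Rev. A \textbf{91}, 053615 (2015).
\bibitem{Kwak} H. Kwak, J. H. Jung, and Y. Shin, \textit{Minimum critical velocity of a Gaussian obstacle in a Bose-Einstein condensate}, arXiv:2210.04403.
\bibitem{KT} A. Kanjo and H. Takeuchi, \textit{Anomalous minimization for critical velocity of superflow along a step potential}, arXiv:2601.04006.
\bibitem{Modica} L. Modica, Commun. Pure Appl. Math. \textbf{38}, 679 (1985).
\bibitem{Thouless} D. J. Thouless, Nucl. Phys. \textbf{22}, 78 (1961).
\bibitem{Barta} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).
\bibitem{FR} A. L. Fetter and D. Rokhsar, Phys. Rev. A \textbf{57}, 1191 (1998).
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Sec.~23.8.
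\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics IV} (Academic Press, New York, 1978), Theorem XIII.5.
\end{thebibliography}

\end{document}
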